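# Outage-Optimal Transmit Directions for Rician MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the transmit directions that minimize the outage probability of a Rician multiple-input multiple-output (MIMO) channel are studied. The directions that maximize the ergodic rate are well known, but their derivation relies on concavity, which fails under the outage criterion. First, for a rank-one line-of-sight (LOS) component and arbitrary numbers of antennas, it is shown that among input covariances with given eigenvalues, the mutual information is stochastically largest when the strongest eigenmode points along the LOS direction. The corresponding result for an LOS component of any rank is proved for two-stream transmission. Second, these orderings are applied to covariance design. For a rank-one LOS component, at every rate and signal-to-noise ratio, every outage-minimizing covariance has a simple largest eigenvalue whose eigenvector is the LOS direction.

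## I. Introduction

A multiple-antenna transmitter often knows the mean of its channel but not the realization. The mean may be an LOS path or an estimate with Gaussian error. For the ergodic rate, the best transmit directions are then the right singular vectors of the mean. This was shown for one receive antenna in [1], for a rank-one mean in [2], and for a general mean in [3], [4].

Under slow fading, the relevant criterion is the outage probability [5]. Much less is known here, and the survey [6] lists outage under statistical channel knowledge among the open problems of single-user MIMO. The ergodic proof averages a covariance with its reflected copies and applies Jensen's inequality. This averaging can increase the outage probability, as an example in Section V shows. Thus, the symmetry of the channel does not by itself determine the outage-optimal directions.

In this paper, we determine these directions for the standard Rician model, whose LOS component has rank one. We show that *turning the strongest eigenmode toward the LOS direction, with all mode powers fixed, lowers the outage probability at every rate simultaneously.* There is no restriction on the numbers of antennas, the Rician factor or the signal-to-noise ratio (SNR). For an LOS component of higher rank, we obtain the optimal directions when at most two streams are sent, which settles the case of two transmit antennas. Higher rank with three or more streams is not resolved here, and neither is the optimal division of power among the directions.

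### A. Related work

The closest MIMO result is due to Hösli, Kim and Lapidoth [4]. They proved that the outage probability is monotone in the Gram matrix of the mean under the Loewner order. Distinct rotations of a Gram matrix are never comparable in that order, so their theorem does not compare transmit directions.

With one receive antenna, outage is a tail event of a single Gaussian quadratic form, and mean feedback in that case is treated in [7], [8]. A Laplace-transform order is used in [9] for a relay channel with a single-antenna relay. Large-array approximations for Rician MIMO channels are developed in [10]. To our knowledge, the exact outage-optimal directions were not known for general Rician channels with several antennas at both ends. For zero mean, all directions are equivalent and only the powers matter. That question is the subject of Telatar's conjecture [5], proved for one receive antenna in [11].

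Our proof uses three classical devices: the Laplace transform of a noncentral Gaussian quadratic form [12], averaging the mean over the unitary group as in [13], and averaging over signs as in the first Griffiths inequality [14].

### B. Notation and organization

We write $A^H$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean norm, and $A\succeq B$ when $A-B$ is positive semidefinite. The vectors $e_j$ form the standard basis, and $\mathcal{CN}$ denotes the circularly symmetric complex Gaussian law. Logarithms are natural.

Section II states the problem. Section III compares transmit directions at fixed powers, and Section IV applies the comparison to covariance design. Section V gives an example, and Section VI concludes.

## II. System Model and Problem Formulation

Consider a link with $t\ge2$ transmit antennas and $r\ge1$ receive antennas,

$$
y=Hx+n,\qquad H=D+G. \tag{1}
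$$

Here $D\in\mathbb C^{r\times t}$ is deterministic, $G$ has independent $\mathcal{CN}(0,1)$ entries, and $n\sim\mathcal{CN}(0,I)$. The receiver knows $H$, and the transmitter knows $D$. An input $x\sim\mathcal{CN}(0,Q)$ gives the mutual information and outage probability

$$
\mathcal I(Q)=\log\det(I+HQH^H),\qquad P_{\rm out}(Q,R)=\Pr\{\mathcal I(Q)<R\}.
$$

For a rate $R>0$ and a power $P>0$, the design problem is

$$
\text{minimize } P_{\rm out}(Q,R)\quad\text{subject to } Q\succeq0,\ \operatorname{tr}Q\le P. \tag{2}
$$

A rank-one mean is written as $D=uv^H$ with $\|u\|=1$ and $v\ne0$. We call the span of $v$ the LOS direction.

The law of $G$ is invariant under unitary multiplication on either side. Hence, the law of $\mathcal I(Q)$ does not depend on $u$, and it is unchanged when $(Q,v)$ is replaced by $(V^HQV,V^Hv)$ with $V$ unitary. For a rank-one mean, we may therefore choose coordinates in which

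$$
Q=\operatorname{diag}(q_1,\dots,q_t),\qquad v_j\ge0\ \text{ for all } j. \tag{3}
$$

The columns $h_j\sim\mathcal{CN}(v_ju,I)$ of $H$ are then independent.

## III. The Dependence of the Outage Probability on the Transmit Directions

In this section, we first compute the effect of a small rotation and show that a particular combination of rotations has a definite sign. We then integrate that combination along a path ending at the aligned configuration. Finally, we treat two streams with an arbitrary mean.

### A. The effect of a rotation

Assume (3). Let $\varphi:\mathbb R\to\mathbb R$ be bounded, nondecreasing and continuously differentiable, with bounded derivative. Put $K=(I+HQH^H)^{-1}$ and

$$
U(v)=\mathbb E\,\varphi(\mathcal I(Q)),\qquad
T_{ij}=\operatorname{Re}\mathbb E\big[\varphi'(\mathcal I(Q))\,h_i^HKh_j\big].
$$

To reach the outage probability at rate $R$, we use a sequence $\varphi_n$ of such functions that equal $0$ on $(-\infty,R-1/n]$ and $1$ on $[R,\infty)$. The corresponding quantities are denoted by $U_n$ and $T_{ij}^{(n)}$. By bounded convergence, $U_n\to1-P_{\rm out}$.

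Replace the columns $h_i,h_j$ by $h_i\cos\theta+h_j\sin\theta$ and $-h_i\sin\theta+h_j\cos\theta$. This rotates $(v_i,v_j)$ in the same way and preserves the law of $G$. At $\theta=0$, the derivative of $HQH^H$ is $(q_i-q_j)(h_jh_i^H+h_ih_j^H)$. Since $0\preceq K\preceq I$, we can differentiate under the expectation and obtain

$$
\Big(v_j\frac{\partial}{\partial v_i}-v_i\frac{\partial}{\partial v_j}\Big)U=2(q_i-q_j)\,T_{ij}. \tag{4}
$$

We will not need the sign of an individual $T_{ij}$, only that of a weighted row sum. The following identity for quadratic forms is the first step.

**Lemma 1.** *Let $x_l\sim\mathcal{CN}(\chi_l,1)$, $l=1,\dots,r$, be independent. Let $Z=\sum_l\lambda_l|x_l|^2$ with all $\lambda_l>0$, and let $E$ be an independent exponential variable of mean one. For every bounded measurable $w$,*

$$
\mathbb E[w(Z)\,x_l]=\chi_l\,\mathbb E[w(Z+\lambda_lE)]. \tag{5}
$$

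*The density $p_l$ of $Z+\lambda_lE$ is continuous on $\mathbb R$, positive on $(0,\infty)$ and zero elsewhere. It depends on the means only through $|\chi_1|,\dots,|\chi_r|$.*

*Proof:* For $s\ge0$, completing the square gives

$$
\mathbb E e^{-sZ}=\prod_{k=1}^r\frac1{1+s\lambda_k}\exp\Big(-\frac{s\lambda_k|\chi_k|^2}{1+s\lambda_k}\Big),
\qquad
\mathbb E[x_le^{-sZ}]=\frac{\chi_l}{1+s\lambda_l}\,\mathbb E e^{-sZ}.
$$

Since $\mathbb Ee^{-s\lambda_lE}=1/(1+s\lambda_l)$, identity (5) holds for $w(z)=e^{-sz}$. A finite complex measure on $[0,\infty)$ is determined by its Laplace transform, so (5) holds in general. The first formula also shows that only the moduli $|\chi_k|$ matter.

Finally, $p_l$ is the convolution of an integrable density with a bounded one, so it is continuous. Both densities are positive on $(0,\infty)$ and vanish on $(-\infty,0)$. ∎

The next lemma is the main step of the paper.

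**Lemma 2.** *Under (3), for every $i$,*

$$
\sum_{j\ne i}v_jT_{ij}\ge0. \tag{6}
$$

*If $R>0$, $q_i>0$, $v_i>0$, and $v_j>0$ for some $j\ne i$, then*

$$
\liminf_{n\to\infty}\sum_{j\ne i}v_jT_{ij}^{(n)}>0. \tag{7}
$$

*Proof:* Let $H_{-i}$ denote the columns other than $h_i$, and define

$$
b=\sum_{j\ne i}v_jh_j,\qquad B=I+\sum_{j\ne i}q_jh_jh_j^H,\qquad Z=h_i^HB^{-1}h_i .
$$

The rank-one update formulas give

$$
\mathcal I(Q)=\log\det B+\log(1+q_iZ),\qquad h_i^HK=\frac{h_i^HB^{-1}}{1+q_iZ}.
$$

Therefore,

$$
\sum_{j\ne i}v_jT_{ij}=\operatorname{Re}\mathbb E\big[w_B(Z)\,h_i^HB^{-1}b\big], \tag{8}
$$

where

$$
w_B(z)=\frac{\varphi'\big(\log\det B+\log(1+q_iz)\big)}{1+q_iz}\ge0,\qquad z\ge0.
$$

*Step 1: integration over $h_i$.* Choose, measurably in $H_{-i}$, an eigendecomposition $B^{-1}=\sum_l\lambda_l\psi_l\psi_l^H$. Here $0<\lambda_l\le1$. Put

$$
x_l=\psi_l^Hh_i,\qquad u_l=\psi_l^Hu,\qquad b_l=\psi_l^Hb,\qquad \xi_l=\operatorname{Re}(\bar u_lb_l).
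$$

Given $H_{-i}$, the $x_l\sim\mathcal{CN}(v_iu_l,1)$ are independent. Moreover, $Z=\sum_l\lambda_l|x_l|^2$ and $h_i^HB^{-1}b=\sum_l\lambda_l\bar x_lb_l$. Applying Lemma 1 to (8) yields

$$
\sum_{j\ne i}v_jT_{ij}=v_i\,\mathbb E\Big[\sum_l\lambda_l\omega_l\xi_l\Big],
\qquad
\omega_l=\int_0^\infty w_B(z)p_l(z)\,dz . \tag{9}
$$

The weights $\omega_l$ are nonnegative and bounded. For fixed $H_{-i}$, they depend on $u$ only through $|u_1|,\dots,|u_r|$.

*Step 2: averaging over $u$.* Multiplying $H$ on the left by a unitary matrix changes neither $\mathcal I(Q)$ nor $h_i^HKh_j$. Thus, the left side of (9) does not depend on $u$, and we may take $u$ uniform on the unit sphere.

Given $u$, the density of $H_{-i}$ relative to the standard complex Gaussian law is

$$
\exp\big(2\operatorname{Re}(u^Hb)-\beta\big)=e^{-\beta}\prod_ke^{2\xi_k},
\qquad \beta=\sum_{j\ne i}v_j^2 .
$$

Let $\mathbb E_0$ denote expectation when $H_{-i}$ is standard Gaussian and $u$ is independent and uniform. Then

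$$
\sum_{j\ne i}v_jT_{ij}=v_ie^{-\beta}\,\mathbb E_0\Big[\sum_l\lambda_l\omega_l\,\xi_l\prod_ke^{2\xi_k}\Big].
$$

The integrand is bounded by a constant times $\|b\|e^{2\|b\|}$, so it is integrable.

*Step 3: averaging over signs.* Under $\mathbb E_0$ and given $H_{-i}$, the vector $(u_1,\dots,u_r)$ is uniform on the sphere. Its law is therefore invariant under each of the $2^r$ sign changes of its coordinates. These changes leave every $\lambda_l$ and $\omega_l$ fixed and change the signs of the corresponding $\xi_l$. Averaging over them gives

$$
\begin{aligned}
\sum_{j\ne i}v_jT_{ij}
&=v_ie^{-\beta}\,\mathbb E_0\Big[\sum_l\lambda_l\omega_l\,\xi_l\sinh(2\xi_l)\prod_{k\ne l}\cosh(2\xi_k)\Big]\\
&\ge2v_ie^{-\beta}\,\mathbb E_0\Big[\sum_l\lambda_l\omega_l\,\xi_l^2\Big].
\end{aligned} \tag{10}
$$

This proves (6).

*Step 4: the strict inequality.* Let $\varphi=\varphi_n$ and $q_i>0$. A change of variable and the continuity of $p_l$ give

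$$
\omega_l=\frac1{q_i}\int_{\mathbb R}\varphi_n'(y)\,p_l\Big(\frac{e^y/\det B-1}{q_i}\Big)dy
\ \longrightarrow\ \frac{p_l(\tau)}{q_i},
\qquad \tau=\frac{e^R/\det B-1}{q_i}.
$$

By (10) and Fatou's lemma, the left side of (7) is at least

$$
\frac{2v_ie^{-\beta}}{q_i}\,\mathbb E_0\Big[\sum_l\lambda_l\,p_l(\tau)\,\xi_l^2\Big].
$$

Since $R>0$, the event $\det B<e^R$ has positive probability, and on it $p_l(\tau)>0$ for all $l$. Since $\beta>0$, we also have $\sum_l\xi_l=\operatorname{Re}(u^Hb)\ne0$ almost surely. Hence, the expectation is positive. ∎

### B. A rank-one mean

The weights $v_j$ in (6) determine the relative speeds at which the rotations in (4) should be combined. This leads to the following theorem.

**Theorem 1.** *Let $D=uv^H$ with $v\ne0$, and let $Q\succeq0$ have eigenvalues $q_1\ge\dots\ge q_t$. Let $Q^+$ and $Q^-$ be covariances with the same eigenvalues such that $Q^+v=q_1v$ and $Q^-v=q_tv$. Then, for all $t$, $r$ and $R>0$,*

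$$
P_{\rm out}(Q^+,R)\le P_{\rm out}(Q,R)\le P_{\rm out}(Q^-,R). \tag{11}
$$

*The first inequality is strict unless $Qv=q_1v$.*

*Proof:* Use the coordinates (3). Choose the basis of the top eigenspace so that $v_j=0$ whenever $j\ne1$ and $q_j=q_1$. By unitary invariance, the pair $(Q^+,v)$ gives the same outage probability as the pair $(Q,\|v\|e_1)$. If $Qv=q_1v$, the first inequality is thus an equality.

Otherwise, $v_j>0$ for some $j$ in $J=\{j:q_j<q_1\}$. For $s\ge0$, define

$$
v_j(s)=v_j\exp\Big(-\frac{s}{q_1-q_j}\Big)\quad(j\in J),
\qquad
v_1(s)=\Big(\|v\|^2-\sum_{j\in J}v_j(s)^2\Big)^{1/2}, \tag{12}
$$

and keep the other coordinates at zero. This path starts at $v$, tends to $\|v\|e_1$, and has $v_1(s)>0$ for $s>0$. By the chain rule, (4) and (6),

$$
\begin{aligned}
\frac{d}{ds}U(v(s))
&=\sum_{j\in J}\frac{v_j}{(q_1-q_j)\,v_1}\Big(v_j\frac{\partial}{\partial v_1}-v_1\frac{\partial}{\partial v_j}\Big)U\\
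&=\frac2{v_1}\sum_{j\ne1}v_jT_{1j}\ \ge\ 0,
\end{aligned} \tag{13}
$$

where all quantities are evaluated at $v(s)$. Integrate (13) with $\varphi=\varphi_n$ and let $n\to\infty$. Fatou's lemma and (7) give

$$
P_{\rm out}(Q,R)-P_{\rm out}(Q^+,R)
\ge\int_0^\infty\frac2{v_1(s)}\liminf_{n\to\infty}\sum_{j\ne1}v_j(s)\,T_{1j}^{(n)}\,ds>0 .
$$

For the second inequality, repeat the construction with the index $t$ in place of $1$. That is, let $v_j(s)=v_je^{-s/(q_j-q_t)}$ whenever $q_j>q_t$, and let $v_t(s)$ preserve the norm. The derivative in (13) becomes $-(2/v_t)\sum_{j\ne t}v_jT_{tj}$, which is nonpositive by (6). Letting $n\to\infty$ completes the proof. ∎

Since (11) holds at every rate, it orders the mutual information stochastically. Hence, $Q^+$ also maximizes $\mathbb Ef(\mathcal I(Q))$ over covariances with the given eigenvalues, for every nondecreasing $f$ for which the expectations exist.

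### C. Two streams with a mean of arbitrary rank

Let $D$ now be arbitrary. Let $m_1\ge m_2$ be the two largest eigenvalues of $D^HD$, with orthonormal eigenvectors $a_1,a_2$.

**Theorem 2.** *Let $Q\succeq0$ have rank at most two, with leading eigenvalues $q_1\ge q_2$, and put $Q^+=q_1a_1a_1^H+q_2a_2a_2^H$. Then $P_{\rm out}(Q^+,R)\le P_{\rm out}(Q,R)$ for all $R>0$.*

*Proof:* The case $t=2$ is proved in the Appendix. For general $t$, write $Q=V\operatorname{diag}(q_1,q_2)V^H$, where $V$ has two orthonormal columns. Then $HV$ is a channel of the form (1) with two inputs and mean $DV$. By interlacing, the eigenvalues $m_1'\ge m_2'$ of $V^HD^HDV$ satisfy $m_k'\le m_k$.

By the case $t=2$ and unitary invariance, replacing this Gram matrix by $\operatorname{diag}(m_1',m_2')$ does not increase the outage probability.

Next, we use [4, Theorem 1.1]: if $D_1^HD_1\succeq D_2^HD_2$, then for every fixed input covariance, the mutual information with mean $D_1$ is stochastically at least as large as that with mean $D_2$. We may thus pass to the Gram matrix $\operatorname{diag}(m_1,m_2)$, which is the one obtained from $Q^+$. ∎

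## IV. Outage-Based Covariance Design

In this section, we return to problem (2), in which the powers are also free.

**Theorem 3.** *For every $R>0$ and $P>0$, problem (2) has a minimizer.*

*(a) If $D=uv^H$ with $v\ne0$, then the largest eigenvalue of every minimizer is simple, and its eigenvector is proportional to $v$.*

*(b) If $t=2$ and $D$ is arbitrary, then some minimizer has the form $q_1a_1a_1^H+q_2a_2a_2^H$ with $q_1\ge q_2$.*

*Proof:* For $Q\ne0$, $\det(I+HQH^H)$ is a nonconstant polynomial in the real and imaginary parts of $H$. Hence, $\Pr\{\mathcal I(Q)=R\}=0$, and this also holds for $Q=0$. By bounded convergence, $P_{\rm out}(\cdot,R)$ is continuous, so it attains its minimum on the compact feasible set. A minimizer is nonzero because $P_{\rm out}(Q,R)<1$ for $Q\ne0$. Part (b) follows from Theorem 2.

For (a), let $Q$ be a minimizer. The strict inequality in Theorem 1 gives $Qv=q_1v$. Suppose that $q_2=q_1$. We can then choose the coordinates (3) so that $v=(\alpha,\alpha,0,\dots,0)^T$ with $\alpha>0$. The matrices

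$$
Q_\delta=Q+\delta\,(e_1e_2^T+e_2e_1^T),\qquad|\delta|<q_1,
$$

are feasible and all have the same range. Direct differentiation gives

$$
\frac d{d\delta}\,\mathbb E\,\varphi_n(\mathcal I(Q_\delta))\Big|_{\delta=0}=2T_{12}^{(n)}. \tag{14}
$$

The nonzero columns of $HQ_\delta^{1/2}$ form a nondegenerate Gaussian matrix $X$, whose mean and covariance depend smoothly on $\delta$. Let $\rho_\delta$ be its density. For every bounded measurable $f$, the function $\delta\mapsto\int f\rho_\delta$ is differentiable, with derivative $\int f\,\partial_\delta\rho_\delta$, and $\partial_\delta\rho_\delta$ is integrable.

Apply this to $f(X)=\varphi_n(\log\det(I+XX^H))$ and to its pointwise limit. By dominated convergence, the left side of (14) tends to the derivative of $1-P_{\rm out}(Q_\delta,R)$ at $\delta=0$. This limit is positive by (7) with $i=1$, which contradicts optimality. ∎

Thus, in case (a), it suffices to search over the $t$ powers in one fixed orthonormal basis whose first vector is $v/\|v\|$. The choice of the other basis vectors is immaterial.

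We next record three consequences. For $0<\epsilon<1$, define the $\epsilon$-outage rate of $Q$ as $\sup\{R:P_{\rm out}(Q,R)\le\epsilon\}$.

**Corollary 1.** *The conclusion of Theorem 3(a) holds for every feasible covariance that maximizes the $\epsilon$-outage rate.*

*Proof:* Let $Q$ attain the maximal rate $C_\epsilon>0$. Since $\mathcal I(Q)$ has no atoms, $P_{\rm out}(Q,C_\epsilon)=\epsilon$. A feasible covariance with smaller outage probability at $C_\epsilon$ would, by continuity in $R$, have a larger $\epsilon$-outage rate. Hence, $Q$ solves (2) for $R=C_\epsilon$. ∎

The second consequence allows correlated scattering that is strongest along the LOS direction.

**Corollary 2.** *Let $H=uv^H+G\Sigma^{1/2}$, where $\Sigma$ is positive definite and $v$ is an eigenvector for its largest eigenvalue. Then some minimizer of (2) commutes with $\Sigma$ and has $v$ as an eigenvector.*

*Proof:* Put $\tilde Q=\Sigma^{1/2}Q\Sigma^{1/2}$ and $\tilde v=\Sigma^{-1/2}v$. Then

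$$
HQH^H=(u\tilde v^H+G)\tilde Q(u\tilde v^H+G)^H,\qquad \operatorname{tr}Q=\operatorname{tr}(\Sigma^{-1}\tilde Q).
$$

Take an eigenbasis of $\Sigma$, ordered by decreasing eigenvalues, whose first vector is proportional to $v$ and hence to $\tilde v$. Starting from a minimizer, replace $\tilde Q$ by the diagonal matrix of its decreasingly ordered eigenvalues in this basis. By Theorem 1, the outage probability does not increase. By the rearrangement inequality for the trace of a product [15, Ch. 9], the power does not increase either. ∎

The third consequence covers, for example, Rayleigh-faded interference that is treated as noise.

**Corollary 3.** *Let the noise covariance $N\succeq I$ be random, independent of $G$, known to the receiver, and invariant in law under unitary conjugation. Then Theorem 1 and Theorem 3(a) hold for*

$$
\mathcal I(Q)=\log\det(N+HQH^H)-\log\det N .
$$

*Proof:* Use $K=(N+HQH^H)^{-1}$ and $B=N+\sum_{j\ne i}q_jh_jh_j^H$. Replace $\det B$ by $\det B/\det N$, and condition on $N$ together with $H_{-i}$. The invariance of $N$ ensures that $T_{ij}$ does not depend on $u$, as Step 2 of Lemma 2 requires. All other steps are unchanged. ∎

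## V. An Example

In this section, we show that the averaging used for the ergodic rate can raise the outage probability. Let $t=2$, $r=1$, $D=(\alpha,0)$ and $R=\log4$. Take

$$
Q=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

Reversing the sign of the off-diagonal entries leaves the outage probability unchanged, and the average of the two covariances is $I/2$. At $\alpha=0$,

$$
P_{\rm out}(Q,R)=1-e^{-3}\ <\ 1-7e^{-6}=P_{\rm out}(I/2,R).
$$

By continuity, the inequality persists for small $\alpha>0$. The outage probability is therefore not even quasi-convex in $Q$. In contrast, Theorem 1 shows that rotating $Q$ to $\operatorname{diag}(1,0)$ strictly lowers it, for every $\alpha>0$ and every positive rate.

## VI. Conclusion

We have determined the outage-optimal transmit directions of the Rician MIMO channel with a rank-one LOS component, for all antenna numbers, rates and SNRs. Every optimal covariance has the LOS direction as an eigenmode and gives it strictly more power than any other mode. For a mean of arbitrary rank, the two dominant right singular vectors are optimal for two-stream transmission. The case of three or more streams with a mean of rank at least two remains open, as does the optimal power allocation.

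## Appendix: Proof of Theorem 2 for $t=2$

Let $M=D^HD$. The mutual information is a function of $W=H^HH$, since

$$
\det(I+WQ)=1+\operatorname{tr}(WQ)+\det W\det Q. \tag{15}
$$

Relative to the law of $G$, the matrix $H$ has density $\exp(2\operatorname{Re}\operatorname{tr}(HD^H)-\operatorname{tr}M)$. Left multiplication by a unitary matrix preserves both $W$ and the law of $G$. Averaging over the unitary group, and now writing $W=G^HG$, we obtain

$$
1-P_{\rm out}(Q,R)=e^{-\operatorname{tr}M}\,\mathbb E\big[\mathbf 1\{\det(I+WQ)\ge e^R\}\;k(GD^H)\big], \tag{16}
$$

where

$$
k(C)=\int_{U(r)}e^{2\operatorname{Re}\operatorname{tr}(VC)}\,dV
$$

and $dV$ is the Haar probability measure.

The function $k$ is convex and invariant under unitary multiplication on both sides. As a function of the singular values, it is thus convex, symmetric and even in each variable. It is therefore nondecreasing under weak majorization [15, Ch. 3].

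The matrix $GD^H$ has at most two nonzero singular values $s_1\ge s_2$, with $s_2=0$ if $r=1$. They satisfy

$$
s_1^2+s_2^2=\operatorname{tr}(WM),\qquad s_1^2s_2^2=\det W\det M .
$$

At a fixed product, increasing $s_1^2+s_2^2$ increases both $s_1$ and $s_1+s_2$. Hence, for fixed eigenvalues of $W$, the factor $k(GD^H)$ is a nondecreasing function of $\operatorname{tr}(WM)$.

By unitary invariance, we may write $W=\gamma_2I+(\gamma_1-\gamma_2)zz^H$, where $\gamma_1\ge\gamma_2$ and $z$ is uniform on the unit sphere of $\mathbb C^2$, independent of $(\gamma_1,\gamma_2)$. Let $c$ be a unit eigenvector of $Q$ for $q_1$, and condition on $(\gamma_1,\gamma_2)$. Then $\operatorname{tr}(WM)$ is nondecreasing in $|z^Ha_1|^2$, and by (15), $\det(I+WQ)$ is nondecreasing in $|z^Hc|^2$. The conditional expectation in (16) thus has the form

$$
\mathbb E\big[f(|z^Hc|^2)\,g(|z^Ha_1|^2)\big], \tag{17}
$$

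where $f$ and $g$ are nonnegative, nondecreasing and independent of $c$.

The two arguments in (17) have the same law. For any two upper intervals, the probability that each argument lies in its interval is at most the smaller marginal probability, with equality when $c=a_1$. Integrating over the level sets of $f$ and $g$ shows that (17) is largest at $c=a_1$. This choice gives $Q=Q^+$. ∎
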